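\documentclass[12pt]{article}
\usepackage{a4wide,amsmath,amssymb}

\newcommand{\be}{\begin{equation}}
\newcommand{\ee}{\end{equation}}
\newcommand{\hn}{\hat\nabla}
\newcommand{\hb}{\hat\Box}
\newcommand{\bo}{\bar\omega}
\newcommand{\bd}{\bar\delta}
\newcommand{\bp}{\bar p}
\newcommand{\bq}{\bar q}

\begin{document}

\begin{titlepage}
\rightline{Claude. Autonomous unpublished manuscript}
\vspace{2cm}
\begin{center}
{\large\bf Complete bosonic mode analysis of the Salam-Sezgin model\\ with conical branes}
\end{center}
\vspace{2cm}

\begin{abstract}
We determine the linearized bosonic spectrum of the Salam-Sezgin model, for all spins and without assuming axial symmetry, on every Minkowski vacuum supported by conical branes of positive tension. On the warped vacua a rotation of the fields reduces the whole system to one solvable equation, which gives the masses in closed form. On the vacua with three or more branes the masses are expressed through the eigenvalues of the scalar Laplacian. None of these vacua has tachyons or ghosts. For two branes with arbitrary non-zero tensions we construct a non-axisymmetric scalar mode whose squared mass has the sign of the total tension. It is a tachyon if the total is negative, and a ghost if the total is positive but one tension is negative. When the flux lies in $U(1)_R$, the round sphere is the only stable axisymmetric conical vacuum.
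\end{abstract}
\end{titlepage}

\section{Introduction}

The Salam-Sezgin model \cite{SS} is one of the few supergravities in which flux compactifications with backreacting branes are known explicitly. Its maximally symmetric vacua with at most conical singularities are all flat in four dimensions. They include warped solutions with two branes \cite{GGP,Agh}, unwarped solutions with many branes \cite{Redi}, and warped solutions with many branes, at least one of which has negative tension \cite{LL}. Pure tension branes break supersymmetry, so stability has to be decided from the fluctuation equations.

Lee and Papazoglou \cite{LP} studied the axisymmetric scalars that mix with the dilaton on the warped two-brane vacua. Burgess et al.\ \cite{Kick} completed this sector and found no instability. They expected angular dependence only to raise the masses. Parameswaran, Randjbar-Daemi and Salvio \cite{PRS} then obtained the full bilinear action. They solved the spin-2 sector on the warped vacua, but the spin-1 and spin-0 sectors only on the unwarped rugby ball. To our knowledge these two sectors have not been solved in full for unequal tensions or for more than two branes. Branes of negative tension are generally expected to have ghost-like bending modes, and in \cite{PRSneg} these modes were projected out rather than computed.

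In this paper we obtain three results.

(i) On the warped vacua with positive tensions, every bosonic mode has
\be
M^2=8g^2\Big[j(j+1)-\tfrac14m^2(\omega-\bo)^2\Big]\ge0 . \label{main}
\ee
Here $m$ is the angular momentum, and $2\pi/\omega$, $2\pi/\bo$ are the two cone angles. The values of $j$ and the multiplicities are listed in (\ref{table}).

(ii) The remaining vacua with positive tensions have $N_b\ge3$ branes. We reduce their spectrum to that of the scalar Laplacian, and show that they are stable with exactly $2N_b-4$ massless scalars.

(iii) Two branes with non-zero deficit angles $\delta$, $\bd$ of either sign support a scalar mode with $m=1$ and
\be
M^2=8g^2\,\omega\bo\,\frac{\delta+\bd}{4\pi} . \label{light}
\ee
Its kinetic term has the sign of $(\delta+\bd)/(\delta\bd)$. The stability found in the axisymmetric sector therefore fails for general perturbations when the total tension is negative.

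We combine the metric, two-form and gauge perturbations into one tensor whose two indices are transported by different connections. This idea comes from double field theory \cite{HZ,HM}, and has also been used for generalized Ricci solitons \cite{KHL}. We were guided as well by the spectrum of current-current deformations of the $SU(2)$ WZW model \cite{JJ}. The equations we need are derived here directly from supergravity.

Section 2 describes the vacua. In Section 3 we diagonalize the linearized equations. In Section 4 we read off the four dimensional effective action and discuss stability, and Section 5 concludes. Appendix A derives the linearized equations, and Appendix B treats the lowest scalar mode for negative tension.

\section{Salam-Sezgin model: conical vacua}

The bosonic action, with 3-branes of tension $V_i$, is
\be
S=\int\!\sqrt{-g}\Big[R-\tfrac14(\partial\phi)^2-\tfrac14e^{\phi/2}F^2-\tfrac1{12}e^{\phi}H^2-8g^2e^{-\phi/2}\Big]-\sum_iV_i\int\!\sqrt{-\hat g_i}\,,
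\ee
where $H=dB+\frac12A\wedge F$. We set $g_{MN}=e^{\phi/2}G_{MN}$, rescale $A\to\sqrt2A$, and use units with $8g^2=1$. Then $H=dB+A\wedge F$ and
\be
S=\int\!\sqrt{-G}\,e^\phi\Big[R+(\partial\phi)^2-\tfrac12F^2-\tfrac1{12}H^2-1\Big]-\sum_iV_i\int\!\sqrt{-\hat G_i}\,e^\phi . \label{action}
\ee
From now on all geometric quantities refer to $G$. A brane produces a deficit angle $\delta_i=V_i/2$, and we write $\omega_i=(1-\delta_i/2\pi)^{-1}$. The brane term cancels the delta function in $R$, so the branes enter only through boundary conditions.

Define $\hn_M=e^{-\phi}\nabla_Me^{\phi}$, $\hb=\hn^M\nabla_M$ and $T_{MN}=F_{MP}F_N{}^P$. The bulk equations are
\begin{gather}
R_{MN}-\nabla_M\nabla_N\phi=T_{MN}+\tfrac14H_{MPQ}H_N{}^{PQ},\qquad \hn^PH_{PMN}=0,\nonumber\\
\hn^MF_{MN}=\tfrac12H_{NPQ}F^{PQ},\qquad R-2\nabla^2\phi-(\partial\phi)^2-\tfrac12F^2-\tfrac1{12}H^2=1 . \label{eom}
\end{gather}

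In a maximally symmetric compactification with at most conical singularities, the four dimensional metric is flat and the warp factor $W$ of $g_{MN}$ obeys $\phi=4\ln W+{\rm const}$ \cite{GGP,LL}. Hence $G$ is the direct product of Minkowski space (indices $\mu,\nu$) and a surface $\Sigma$ (indices $a,b$). Let $F_{ab}=f\epsilon_{ab}$ and let $K$ be the Gauss curvature of $\Sigma$. Then
\be
\nabla_a\nabla_b\phi=(K-f^2)G_{ab},\qquad \nabla^2\phi+(\nabla\phi)^2=f^2-1,\qquad f=e^{-\phi}. \label{bg}
\ee
The Maxwell equation says that $fe^\phi$ is constant. The constant is non-zero, as one sees by integrating the second equation with weight $e^\phi$, and we have normalized it by shifting $\phi$.

The axisymmetric solutions \cite{GGP,Agh} read
\be
ds_\Sigma^2=du^2+\frac{\kappa^2\sin^2u}{w^2}\,d\theta^2,\qquad e^\phi=w\equiv\cosh\sigma+\sinh\sigma\cos u . \label{GGP}
\ee
The branes at $u=0$ and $u=\pi$ have $\omega=e^\sigma/\kappa$ and $\bo=e^{-\sigma}/\kappa$. The rugby ball is the case $\sigma=0$. If the gauge field carrying the flux has coupling $\tilde g$, flux quantization requires \cite{GGP,LP}
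\be
\frac1{\omega\bo}=k^2\frac{g^2}{\tilde g^2},\qquad k=1,2,\dots \label{quant}
\ee
Flux in $U(1)_R$ corresponds to $\tilde g=g$.

When no tension is negative, the vacua are easy to list. Suppose first that $\phi$ is not constant. Then (\ref{bg}) has the first integral $(\nabla\phi)^2=2f\cosh\sigma-f^2-1$, so $\nabla\phi$ defines a holomorphic vector field of bounded length. It must vanish at each cone point of angle less than $2\pi$, and at the maximum and minimum of $\phi$. Thus $\Sigma$ is a sphere, the field has exactly two zeros, and the solution is (\ref{GGP}). If $\phi$ is constant, then $f=K=1$, and $\Sigma$ is a sphere by the Gauss-Bonnet theorem. With fewer than three branes it is again of the form (\ref{GGP}) \cite{Troy}. Otherwise it is one of the solutions with $N_b\ge3$ of \cite{LT,Redi}.

\section{Linearized perturbations}

We keep all bosonic perturbations, and write
\be
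\delta G_{MN}=h_{MN},\qquad \delta A=a,\qquad \delta H=db+2a\wedge F,\qquad \delta\phi=\tau-\tfrac12h^M{}_M .
\ee
Introduce an index $A=(N,y)$, where $y$ is one extra value with positive metric, and define
\be
\gamma_{MN}=h_{MN}-b_{MN},\qquad \gamma_{My}=2a_M .
\ee
We call the first index of $\gamma_{MA}$ left and the second one right. On left vectors $\zeta_M$ and right vectors $v_A$ we set
\begin{align}
D_P\zeta_M&=\nabla_P\zeta_M, & D_y\zeta_M&=-F_M{}^N\zeta_N,\nonumber\\
D_Pv_N&=\nabla_Pv_N+F_{PN}v_y, & D_Pv_y&=\partial_Pv_y-F_P{}^Nv_N . \label{conn}
\end{align}
The operator $D_y$ acts on left indices only. The curvature of the right connection is defined by $[D_M,D_P]v_A={\cal R}_{MPA}{}^Bv_B$, and $\hat D_M=e^{-\phi}D_Me^\phi$.

\subsection{Linearized equations of motion}

Appendix A shows that the linearization of (\ref{eom}) is
\be
{\cal D}\gamma_{MA}=D_MX_A+D_AZ_M,\qquad \hb\tau=\tfrac12\hn^M(X_M+Z_M), \label{lin}
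\ee
where
\begin{gather}
{\cal D}\gamma_{MA}=\hat D^PD_P\gamma_{MA}-T_M{}^P\gamma_{PA}+2{\cal R}_{MPA}{}^B\gamma^P{}_B , \label{calD}\\
X_A=\hat D^M\gamma_{MA}-D_A\tau,\qquad Z_M=\hat D^N\gamma_{MN}+D_y\gamma_{My}-D_M\tau . \label{XZ}
\end{gather}
The quadratic action is
\be
S_2=\frac14\int\!\sqrt{-G}\,e^\phi\Big[\gamma^{MA}{\cal D}\gamma_{MA}+X^AX_A+Z^MZ_M-2\tau\hb\tau\Big], \label{S2}
\ee
and the gauge transformations are
\be
\delta\gamma_{MA}=D_Mv_A+D_A\zeta_M,\qquad \delta\tau=\tfrac12\hn^M(v_M+\zeta_M). \label{gauge}
\ee
We call $D_Mv_A$ the left gradient and $D_A\zeta_M$ the right gradient. The divergences in (\ref{XZ}) are minus their adjoints.

\vspace{3mm}
{\bf Boundary conditions}
\vspace{2mm}

In the rest of this section the tensions are positive, so $\omega_i>1$. At distance $\rho$ from a brane, an orthonormal component with angular momentum $m$ and internal spin $s_{\rm tot}$ behaves as $\rho^{\pm(m\omega+s_{\rm tot})}$, or as $1$ and $\ln\rho$ when the exponent vanishes. For both fields and gauge parameters we keep the bounded solution, with one exception that gauge invariance forces on us.

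The exception is the traceless part of $h_{ab}$ with $|m|=1$ and $\omega<2$, which behaves as $\rho^{\pm(\omega-2)}$. An allowed diffeomorphism, of size $\rho^{\omega-1}$, generates $\rho^{\omega-2}$. The bounded solution $\rho^{2-\omega}$, on the other hand, makes $X$ and $Z$ diverge as $\rho^{1-\omega}$. We therefore keep $\rho^{\omega-2}$, which is square integrable. In a holomorphic coordinate it is a simple pole of $h_{zz}$. This is how a displacement of the brane appears when its coordinate position is held fixed.

The linearized equation of motion of a brane is
\be
\partial_a\big(\tau-\tfrac12h^b{}_b\big)-\partial^\mu h_{\mu a}=0\quad{\rm at}\ \rho=0 . \label{NG}
\ee
It holds automatically, since each term is $O(\rho^{\omega-1})$ or $O(\rho)$.

\subsection{Solutions for the warped vacua}

Let $1,2$ label the orthonormal frame along $u,\theta$ in (\ref{GGP}). Define an angle $\chi(u)$ by
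\be
\sin\chi=\frac{\sin u}{w},\qquad \cos\chi=\frac{\sinh\sigma+\cosh\sigma\cos u}{w}.
\ee
It satisfies
\be
\partial_u\chi=f=\frac{\sin\chi}{\sin u},\qquad \partial_u\ln\frac{\sin u}{w}=\frac{\cos\chi}{\sin u},\qquad \cos\chi-\frac{\sinh\sigma}{w}\sin^2u=\cos u . \label{chi}
\ee
The key step is to rotate the right index by this angle, mixing the metric with the gauge field:
\be
v_{2'}=\cos\chi\,v_2+\sin\chi\,v_y,\qquad v_{y'}=-\sin\chi\,v_2+\cos\chi\,v_y .
\ee
By (\ref{conn}) and (\ref{chi}), $D_1$ acts as $\partial_u$ on all rotated components, while
\be
(D_2v)_1=\partial_2v_1-\frac{v_{2'}}{\sin u},\qquad (D_2v)_{2'}=\partial_2v_{2'}+\frac{v_1}{\sin u},\qquad (D_2v)_{y'}=\partial_2v_{y'} .
\ee
Both connections are therefore diagonal in the components
\be
\zeta_\pm=(\zeta_1\pm i\zeta_2)/\sqrt2,\qquad v_\pm=(v_1\pm iv_{2'})/\sqrt2 .
\ee
We give these the left helicity $s=\pm1$ and the right helicity $t=\pm1$. The directions $\mu$ and $y'$ have helicity zero. On a component $\gamma_{st}\propto e^{im\theta}$,
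\be
D_2=i\,\frac{mw/\kappa+t+s\cos\chi}{\sin u},\qquad D_y=is\,\frac{\sin\chi}{\sin u},\qquad {\cal R}_{12}=it\,\frac{\sinh\sigma}{w}. \label{D2}
\ee
The internal measure $e^\phi\sqrt G$ equals $\kappa\sin u$. With $\Box=\partial^\mu\partial_\mu$, Eq.~(\ref{calD}) becomes
\be
{\cal D}=\Box+\partial_u^2+\cot u\,\partial_u-\frac{(mw/\kappa+t+s\cos\chi)^2+s^2\sin^2\chi}{\sin^2u}+2st\,\frac{\sinh\sigma}{w}.
\ee
Now put
\be
\alpha_0=\tfrac m2(\omega+\bo),\qquad \beta_0=\tfrac m2(\omega-\bo),\qquad \alpha=\alpha_0+t,\qquad \beta=\beta_0+s .
\ee
Then $mw/\kappa=\alpha_0+\beta_0\cos u$ and $(mw/\kappa)\cos\chi=\beta_0+\alpha_0\cos u$. The last identity in (\ref{chi}) removes the remaining dependence on $w$, and we find
\be
{\cal D}=\Box-{\cal C}+\beta_0^2,\qquad {\cal C}=-\partial_u^2-\cot u\,\partial_u+\frac{\alpha^2+\beta^2+2\alpha\beta\cos u}{\sin^2u}. \label{master}
\ee
This single operator governs every component, including $\tau$, which has $s=t=0$. It is the operator of the symmetric top, with non-integer charges.

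For $m>0$ its eigenfunctions obeying our boundary conditions are
\be
Y^j_{st}\propto\sin^q\tfrac u2\,\cos^{\bq}\tfrac u2\;P_n^{(q,\bq)}(\cos u)\,e^{im\theta},\qquad q=m\omega+t+s,\quad \bq=m\bo+t-s, \label{Y}
\ee
with ${\cal C}=j(j+1)$, $j=\alpha_0+t+n$ and $n=0,1,\dots$ Since $q,\bq>-1$, the Jacobi polynomials $P_n^{(q,\bq)}$ give a complete orthogonal set for each $(s,t)$. Negative $m$ follows by complex conjugation. For $m=0$ the eigenfunctions are the ordinary Wigner functions, with integer $j\ge\max(|s|,|t|)$. In all cases ${\cal D}=\Box-M^2$ with $M^2=j(j+1)-\beta_0^2$, as in (\ref{main}).

It remains to show that $X$ and $Z$ do not mix different $j$. By (\ref{D2}), the left gradient has components $L_\pm/\sqrt2$. The right gradient has components $R_\pm/\sqrt2$ and $D_{y'}=-im/\kappa$. Here
\be
L_\pm=\partial_u\mp\frac{\alpha+\beta\cos u}{\sin u},\qquad R_\pm=\partial_u\mp\frac{\beta+\alpha\cos u}{\sin u},
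\ee
where $\alpha,\beta$ are the labels of the function acted on. The operator $L_\pm$ shifts $\beta$ by $\pm1$, and $R_\pm$ shifts $\alpha$ by $\pm1$. Direct multiplication, with adjoints taken in the measure $\sin u\,du$, gives
\begin{gather}
L_\pm^\dagger=-L_\mp,\qquad R_\pm^\dagger=-R_\mp,\qquad L_sR_t=R_tL_s,\nonumber\\
L_\pm^\dagger L_\pm={\cal C}-\beta(\beta\pm1),\qquad R_\pm^\dagger R_\pm={\cal C}-\alpha(\alpha\pm1). \label{ladder}
\end{gather}
These relations imply that $L_\pm$ and $R_\pm$ commute with ${\cal C}$. Acting on (\ref{Y}), each returns the prefactor with shifted exponents times a polynomial in $\cos u$. Hence each maps $Y^j$ to a multiple of the neighbouring $Y^j$, or to zero. Integration by parts leaves no boundary terms, because the exponents of both functions exceed $-1$. For $m=0$ the same statements are standard.

Normalize the $Y^j_{st}$ to one. Since $L$ and $R$ commute, their signs can be chosen so that
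\be
L_sY^j_{0t}=\sqrt2\,\ell_sY^j_{st},\qquad R_tY^j_{s0}=\sqrt2\,r_tY^j_{st},
\ee
with $2\ell_s^2=j(j+1)-\beta_0(\beta_0+s)$ and $2r_t^2=j(j+1)-\alpha_0(\alpha_0+t)$. At each level $(j,m)$ the gradients thus act as the constant vectors $\vec\ell=(\ell_+,\ell_-)$ and $\vec r=(r_+,r_-,-im/\kappa)$. Using $m^2/\kappa^2=\alpha_0^2-\beta_0^2$, we obtain
\be
|\vec\ell\,|^2=|\vec r\,|^2=M^2 . \label{match}
\ee

If one pole carries no brane, the $m=1$, $n=0$ function with exponent $-1$ must be dropped, and those with $n\ge1$ are smooth there. The coefficient $\ell_s$ leading to the dropped function vanishes, so the argument is unchanged.

\subsection{Solutions for three or more branes}

Here $f=K=1$, and the right connection is flat by (\ref{curv}). On internal right vectors the mass operator is $-D^aD_a$. With an internal left index it is $-D^aD_a+1$, which is the Hodge Laplacian on one-forms. The left gradient is the exterior derivative $d$ of the flat connection.

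Let $Y$ run over the bounded eigenfunctions $-\nabla^2Y=\lambda Y$, with $\lambda=J(J+1)$ and $J\ge0$. As $\omega_i>1$, $\nabla Y$ is bounded and $\nabla\nabla Y$ is square integrable. A sphere has no square integrable harmonic one-forms. The right vectors $(v_a,v_y)$ are therefore spanned by
\be
D_AY=(\nabla_aY,0)\qquad{\rm and}\qquad (c_1\epsilon_{ab}\nabla^bY,\;c_2Y).
\ee
The first has eigenvalue $\lambda$. On the second, by (\ref{DD}), $-D^aD_a$ acts as
\be
(c_1,c_2)\mapsto\big(\lambda c_1+2c_2,\ 2\lambda c_1+(\lambda+2)c_2\big),
\ee
with eigenvalues $J(J-1)$ and $(J+1)(J+2)$. Constant $Y$ gives only the vector $(0,1)$, with eigenvalue $2$.

Each eigenvalue equals $\int|Dv|^2/\int|v|^2$. If $Dv=0$, then $v_a$ is a Killing vector vanishing at three or more points, which forces $v=0$. So all these eigenvalues are positive. In particular $J>1$ for non-constant $Y$, a known bound for such surfaces \cite{LT}.

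By the Hodge decomposition, the fields with an internal left index are spanned by $dY$, $*dY$, $dv$, $*dv$, and the square integrable harmonic one-forms $\gamma_{aA}$. All of these obey our boundary conditions. From (\ref{conn}), the right gradient maps $dY$ to $d(D_AY)$ and commutes with $*$. So both gradients again act as constant vectors of length $M$ at each level, and the harmonic forms drop out of $X$ and $Z$.

To count the harmonic forms, write their equation $D_{\bar z}\gamma_{zA}=0$ in components:
\be
\partial_{\bar z}\gamma_z{}^z=0,\qquad \partial_{\bar z}\gamma_{zy}=F_{\bar zz}\gamma_z{}^z,\qquad \partial_{\bar z}\gamma_{zz}=-F_{\bar zz}\gamma_{zy}.
\ee
Near a brane $G_{z\bar z}\sim|z|^{2/\omega-2}$. Square integrability excludes poles in $\gamma_z{}^z$, so it is constant. Integrating the second equation shows that the constant is zero, since the total flux is not. Then $\gamma_{zy}dz$ is a holomorphic one-form on the sphere and vanishes too. Finally, $\gamma_{zz}dz^2$ is a holomorphic quadratic differential, and square integrability allows it simple poles at the branes and nothing worse. Such differentials form a space of complex dimension $N_b-3$. They are the moduli of the brane positions.

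\section{Effective action and stability}

{\bf Positive tensions}
\vspace{2mm}

We expand the fields in the complete sets of Section 3. The action (\ref{S2}) then splits into a sum over levels, each containing finitely many four dimensional fields. Up to a positive constant, a level contributes
\be
{\cal L}_{\rm eff}=\gamma^{*MA}(\Box-M^2)\gamma_{MA}+X^{*A}X_A+Z^{*M}Z_M-2\tau^*(\Box-M^2)\tau , \label{Leff}
\ee
with the internal gradients in $X$ and $Z$ replaced by $\vec\ell$ and $\vec r$.

For $M\ne0$, call the directions along $\vec\ell$ and $\vec r$ ``5''. By (\ref{match}) we can choose phases so that both gradients act as $\partial_5=iM$. Let $I,I'$ run over $(\mu,5)$, and let $n_L$ and $n_R$ count the remaining left and right directions, denoted $\perp$. Then (\ref{Leff}) is a sum of free theories in flat five dimensional space, at momentum $M$ along the fifth direction:
\begin{itemize}
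\item The fields $\gamma_{II'}$ and $\tau$ have the flat space form of (\ref{S2}), which describes a graviton, a two-form and a dilaton. They give one massive field each of spin 2, 1 and 0.
\item Each $\gamma_{I\perp}$ and each $\gamma_{\perp I}$ has the Maxwell action, and gives a massive vector.
\item Each $\gamma_{\perp\perp}$ is a free scalar.
\end{itemize}
All kinetic terms have the standard sign. The numbers of fields of spin $(2,1,0)$ are
\be
(1,\ 1+n_L+n_R,\ 1+n_Ln_R).
\ee
A level that contains a single internal right direction and no scalar function has only $\gamma_{I\perp}$ and $\gamma_{\perp\perp}$, and gives $(0,1,n_L)$. The constant function gives the massless graviton, dilaton and two-form, the last being dual to a scalar.

On the warped vacua $n_L=1$ at every massive level. For $m>0$ the helicity $t$ first appears at $j=\alpha_0+t$. Hence $n_R=2$ for $j\ge\alpha_0+1$, $n_R=1$ for $j=\alpha_0$, and only $t=-1$ is present for $j=\alpha_0-1$. For $m=j=0$ there is also the massless vector $\gamma_{\mu y'}$. The full spectrum is therefore (\ref{main}), with the multiplicities
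\be
\begin{array}{l|l|ccc}
m & j & \text{spin 2} & \text{spin 1} & \text{spin 0}\\ \hline
0 & 0\ \ \text{(massless)} & 1&1&2\\
0 & 1,2,\dots & 1&4&3\\
\ne0 & |\alpha_0|-1 & 0&1&1\\
\ne0 & |\alpha_0| & 1&3&2\\
\ne0 & |\alpha_0|+1,\ |\alpha_0|+2,\dots & 1&4&3
\end{array} \label{table}
\ee
where $|\alpha_0|=|m|(\omega+\bo)/2$. If one pole carries no brane, the scalar in the third line is absent for $|m|=1$. If neither does, the vector in that line is massless for $|m|=1$ and completes the $SU(2)$ of the round sphere.

A generic level has $5+12+3=20$ states, the number of bosonic degrees of freedom in six dimensions. The spin-2 masses agree with \cite{PRS}. The three scalars at each massive level with $m=0$ agree with \cite{Kick} and with the note added to \cite{LP}.

For given $m>0$ the lightest level is $j=\alpha_0-1$, with
\be
M_m^2=m^2\omega\bo-\tfrac m2(\omega+\bo)=m\,\omega\bo\Big[m-1+\frac{\delta+\bd}{4\pi}\Big]. \label{Mm}
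\ee
This is positive for positive tensions, so the warped vacua have no tachyons.

For $N_b\ge3$ we have $n_L=1$, the direction $\perp$ being that of $*d$. Each non-constant eigenfunction $Y$ gives the multiplicities $(1,2,1)$ at $M^2=J(J+1)$, and $(0,1,1)$ at each of $M^2=J(J-1)$ and $(J+1)(J+2)$. The constant function gives the graviton, two massless scalars, and $(0,1,1)$ at $M^2=2$. The harmonic forms add $2N_b-6$ real massless scalars.

In summary, no conical vacuum with positive tensions has a bosonic tachyon or ghost.

\vspace{4mm}
{\bf Negative tensions}
\vspace{2mm}

Now let $\omega$ and $\bo$ be any positive numbers. For $m\ge1$ put
\be
p=m\omega-1,\qquad \bp=m\bo-1,\qquad \psi=\sin^p\tfrac u2\,\cos^{\bp}\tfrac u2\;e^{im\theta},
\ee
and assume $p\bp\ne0$. The scalar in the third line of (\ref{table}) is
\be
\gamma_{+-}=(\bp+1)\tan\tfrac u2\;\psi\,\Phi(x),\qquad \gamma_{--}=(p+1)\cot\tfrac u2\;\psi\,\Phi(x), \label{mode}
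\ee
plus the complex conjugate, with all other fields zero. To verify this, note that on an $n=0$ function in (\ref{Y}) the ladder operators act by multiplication:
\be
R_+=0,\qquad R_-=\frac{2(\beta+\alpha\cos u)}{\sin u},\qquad L_+=-\bq\tan\tfrac u2,\qquad L_-=q\cot\tfrac u2 . \label{n0}
\ee
Hence $Z_s\propto R_+\gamma_{s-}=0$ and $X_-\propto L_-\gamma_{+-}+L_+\gamma_{--}=0$. Equations (\ref{lin}) reduce to $\Box\Phi=M_m^2\Phi$, for either sign of the tensions.

When $m\omega<1$, the expression (\ref{mode}) is not square integrable, but this is a feature of the gauge. Appendix B transforms it to a gauge in which all orthonormal components vanish at the branes, as $\rho^{m\omega}$ and $\rho^{m\bo}$, and have square integrable gradients. In that gauge the deficit angles are unchanged, Eq.~(\ref{NG}) holds, and the action is finite. We regard such a perturbation as admissible. Its effective Lagrangian is
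\be
{\cal L}_{\rm eff}=4\pi\kappa\,(p+1)(\bp+1)\,{\rm B}(p+1,\bp+1)\,\frac{M_m^2}{p\,\bp}\;\Phi^*(\Box-M_m^2)\Phi , \label{Lneg}
\ee
where B is Euler's beta function.

For $m=1$ the mass is (\ref{light}), and $p$, $\bp$ have the signs of $\delta$, $\bd$. We conclude that:
\begin{itemize}
\item For $\delta+\bd<0$ the mode grows exponentially in time. If the tensions have opposite signs, its kinetic term is positive and it is an ordinary tachyon.
\item For $\delta+\bd>0$ with one tension negative, it is a ghost.
\end{itemize}
Thus a two-brane vacuum with $\delta$, $\bd$ and $\delta+\bd$ all non-zero is free of tachyons and ghosts if and only if both tensions are positive.

Finally, let the flux lie in $U(1)_R$, as in the original model. By (\ref{quant}), $1/\omega+1/\bo\ge2k\ge2$, and equality throughout holds only for the round sphere. Every other vacuum (\ref{GGP}) therefore has $\delta+\bd<0$. If both tensions are non-zero, the $m=1$ mode is a tachyon. If one vanishes, say $\omega=1$ and $\bo=1/k^2$ with $k\ge2$, then the $m=2$ mode has $p\bp\neq0$ and $M_2^2=(3-k^2)/k^2<0$. So all of these vacua except the sphere are unstable.

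The orbifold projection of \cite{PRSneg} removes the modes with odd $m$. It keeps the $m=2$ mode, which exists for $p\bp\ne0$ and is a tachyon when $\delta+\bd<-4\pi$ on the covering space.

\section{Conclusions}

We have found the complete bosonic spectrum of the Salam-Sezgin model on all its conical vacua with positive tensions, and shown that these vacua are linearly stable. The warping enters the masses only through the two cone angles. For two branes, a scalar with one unit of angular momentum is a tachyon when the total tension is negative, and a ghost when the total is positive but one tension is negative. An axisymmetric analysis cannot see this mode.

We have not treated the fermions, or the additional fields of the anomaly-free models, which can have instabilities of their own \cite{PRSneg}. For negative tensions we have exhibited unstable modes but have not computed the whole spectrum. The line $\delta+\bd=0$, a single negative tension brane with general $\tilde g$, and the multi-brane vacua of \cite{LL} remain to be settled. Equations (\ref{lin}) hold on those backgrounds as well.

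\def\theequation{A.\arabic{equation}}
\setcounter{equation}{0}
\section*{Appendix A: Linearized equations}

The background satisfies $R_{MN}-\nabla_M\nabla_N\phi=T_{MN}$, $\hn^MF_{MN}=0$, $dF=0$ and $F\wedge F=0$. Our convention is $[\nabla_M,\nabla_P]v_N=R_{MPNQ}v^Q$. From (\ref{conn}) we obtain
\begin{align}
\hat D^PD_Pv_N&=\hb v_N-2F_N{}^P\nabla_Pv_y-T_N{}^Pv_P,\nonumber\\
\hat D^PD_Pv_y&=\hb v_y-2F^{PN}\nabla_Pv_N-F^2v_y, \label{DD}
\end{align}
and
\be
{\cal R}_{MPNQ}=R_{MPNQ}-F_{MP}F_{NQ},\qquad {\cal R}_{MPyN}=-{\cal R}_{MPNy}=\nabla_NF_{MP}. \label{curv}
\ee
In components, (\ref{XZ}) reads
\begin{gather}
\tfrac12(X+Z)_N=\hn^Ph_{PN}-\nabla_N\tau-2F_N{}^Pa_P,\qquad \tfrac12(Z-X)_N=\hn^Pb_{PN},\nonumber\\
X_y=2\hn^Pa_P+F^{PQ}b_{PQ}.
\end{gather}

The standard variations of the Ricci tensor and the Christoffel symbols give
\begin{align}
\delta(R_{MN}-\nabla_M\nabla_N\phi)={}&-\tfrac12\hb h_{MN}-R_{MPNQ}h^{PQ}+T_{(M}{}^Ph_{N)P}\nonumber\\
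&+\nabla_{(M}\hn^Ph_{N)P}-\nabla_M\nabla_N\tau .
\end{align}
Also $\delta T_{MN}=F_N{}^P(da)_{MP}+F_M{}^P(da)_{NP}-F_{MP}F_{NQ}h^{PQ}$. The Einstein equation becomes
\begin{align}
&\hb h_{MN}+2R_{MPNQ}h^{PQ}-2T_{(M}{}^Ph_{N)P}-2F_{MP}F_{NQ}h^{PQ}\nonumber\\
&\quad-2F_N{}^P\nabla_Pa_M-2F_M{}^P\nabla_Pa_N-4a^P\nabla_{(M}F_{N)P}=\nabla_{(M}(X+Z)_{N)} . \label{Ah}
\end{align}
Commuting derivatives in the two-form equation $\hn^P(db+2a\wedge F)_{PMN}=0$ gives
\begin{align}
&\hb b_{MN}+2R_{MPNQ}b^{PQ}-T_M{}^Pb_{PN}-T_N{}^Pb_{MP}+2F_{MN}\hn^Pa_P\nonumber\\
&\quad+2F_N{}^P\nabla_Pa_M-2F_M{}^P\nabla_Pa_N+2a^P\nabla_PF_{MN}=\nabla_{[M}(Z-X)_{N]} . \label{Ab}
\end{align}
The Maxwell equation is
\be
\hn^P\big[(da)_{PM}+\tau F_{PM}-h_P{}^QF_{QM}-h_M{}^QF_{PQ}\big]=\tfrac12(db+2a\wedge F)_{MPQ}F^{PQ}.
\ee
With the help of $dF=0$ it can be written as
\be
\hb a_M-T_M{}^Pa_P-F^2a_M-F^{PQ}\nabla_P\gamma_{MQ}+\gamma^{PQ}\nabla_QF_{MP}=\tfrac12\nabla_MX_y-\tfrac12F_M{}^P(X+Z)_P . \label{Aa}
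\ee

Twice (\ref{Aa}) is the $(My)$ component of (\ref{lin}). For the $(MN)$ component, subtract (\ref{Ab}) from (\ref{Ah}) and add $F_{MN}X_y$ to both sides. The right side becomes $D_MX_N+D_NZ_M$, and on the left the terms in $\hn^Pa_P$ cancel. By $dF=0$ the terms in $\nabla F$ add up to $-4a^P\nabla_NF_{MP}$. By $F\wedge F=0$ we have $F_{MN}F_{PQ}b^{PQ}=2F_{MP}F_{NQ}b^{PQ}$. Comparison with (\ref{DD}) and (\ref{curv}) then shows that the left side is ${\cal D}\gamma_{MN}$.

The last equation in (\ref{eom}) linearizes to
\be
\hn^M\hn^Nh_{MN}-2\hb\tau-2F^{MN}\nabla_Ma_N=0,
\ee
which is the second equation in (\ref{lin}). The quadratic action is half the sum of the perturbations times the linearized variational derivatives of $S$. These derivatives are $\frac12({\cal D}\gamma_{MA}-D_MX_A-D_AZ_M)$ for $\gamma$, and $\frac12\hn^M(X+Z)_M-\hb\tau$ for $\tau$. One integration by parts gives (\ref{S2}).

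The gauge symmetries act as $\delta h_{MN}=2\nabla_{(M}\xi_{N)}$, $\delta a_N=\xi^MF_{MN}+\partial_N\varepsilon$, $\delta b=d\Lambda-2\varepsilon F$ and $\delta\tau=\hn^M\xi_M$. This is (\ref{gauge}) with $\zeta_M=\xi_M+\Lambda_M$, $v_N=\xi_N-\Lambda_N$ and $v_y=2\varepsilon$.

\def\theequation{B.\arabic{equation}}
\setcounter{equation}{0}
\section*{Appendix B: Quadratic action for the lowest scalar mode}

Near $u=0$, apply to (\ref{mode}) the gauge transformation with
\be
v_-=-\sqrt2\,\frac{p+1}{p}\,\psi\,\Phi,\qquad \zeta_\mu=\frac{\sin u}{p}\,\psi\,\partial_\mu\Phi . \label{reg}
\ee
We use (\ref{n0}), together with $\alpha_0+\beta_0=p+1$ and $2M_m^2=p(\bp+1)+\bp(p+1)$. The component $\gamma_{--}$ cancels, and the non-zero fields are
\begin{gather}
\gamma_{+-}=\frac{2M_m^2}{p}\tan\tfrac u2\;\psi\,\Phi,\qquad \gamma_{\mu-}=-\frac{\sqrt2\,\alpha_0}{p}(1-\cos u)\,\psi\,\partial_\mu\Phi,\nonumber\\
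\gamma_{\mu\nu}=\partial_\nu\zeta_\mu,\qquad \gamma_{\mu y'}=-\frac{im}{\kappa}\zeta_\mu,\qquad \tau=\frac{\sin u}{2p}\,\psi\,\Box\Phi .
\end{gather}
All of them are $O(u^{m\omega})$, with gradients $O(u^{m\omega-1})$. Their fluxes through small circles around the brane tend to zero, so no delta function source is generated. On shell the leading terms of $\tau$ and of $\frac12h^b{}_b=\frac14(1+\cos\chi)\gamma_{+-}$ cancel. Both terms of (\ref{NG}) are then $O(u^{m\omega+1})$, and the brane equation holds.

Near $u=\pi$ we use (\ref{reg}) with $p$ replaced by $\bp$ in the coefficients and with the sign of $v_-$ reversed. We multiply the two sets of parameters by fixed smooth functions of $u$, equal to one near their own pole and zero near the other. This gives a global solution that is regular at both branes.

The solution is not pure gauge. The background Riemann tensor has only internal components, so $\delta R_{\mu a\nu b}$ is gauge invariant. On (\ref{mode}) it equals $-\frac12\partial_\mu\partial_\nu h_{ab}$, and $h_{11}=\frac12(\gamma_{+-}+\gamma_{--})\ne0$. Near the brane it behaves as $u^{m\omega-2}$, exactly as it does for a Kaluza-Klein graviton with the same $m$.

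We now evaluate $S_2$ in the regular gauge, for arbitrary $\Phi$ of compact support. Near $u=0$ the integrand is $u^{2m\omega-1}/p^2$ times a smooth function that is analytic in $\omega$ and $\bo$, and similarly near $u=\pi$. Hence the integral converges, and $p^2\bp^2S_2$ is analytic for all $\omega,\bo>0$. For large $\omega$ and $\bo$ the gauge transformation produces no boundary terms, so we may instead use (\ref{mode}), for which $X=Z=\tau=0$. This gives
\be
{\cal L}_{\rm eff}=2\pi\kappa\Big[(\bp+1)^2\,{\rm B}(p+2,\bp)+(p+1)^2\,{\rm B}(p,\bp+2)\Big]\Phi^*(\Box-M_m^2)\Phi ,
\ee
which equals (\ref{Lneg}). By analyticity, (\ref{Lneg}) is the value of the convergent regular-gauge integral whenever $p\bp\ne0$.

As an independent check, consider light branes at unit vectors $\vec n_i$ on the round sphere. (For equal tensions the light modes were discussed in \cite{Sl}.) Perturb the internal metric by a factor $e^{2\Omega}$ and eliminate the gauge field at fixed flux. For a harmonic with $\lambda=l(l+1)>0$, the static energy from (\ref{action}) is, to second order,
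\be
U=\int_{S^2}\big[(4-2\lambda)\phi\,\Omega-(1+\lambda)\phi^2\big]+2\sum_i\delta_i\,\phi(\vec n_i).
\ee
For $l\ge2$ the equation for $\Omega$ sets $\phi=0$. Extremizing over the $l=1$ part of $\phi$ gives $U=|\sum_i\delta_i\vec n_i|^2/4\pi$. The kinetic energy of the branes is $\sum_i\delta_i\,\dot{\vec n}_i^{\,2}$. For two nearly antipodal branes, the relative displacement $\vec n_1+\vec n_2$ therefore has kinetic coefficient $\delta\bd/(\delta+\bd)$ and squared mass $(\delta+\bd)/4\pi$. These reproduce the sign in (\ref{Lneg}) and the small-tension limit of (\ref{light}), and identify the mode as the relative motion of the two branes.

\end{document}
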